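\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{assumption}{LWE assumptions}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathcal N}
\newcommand{\ee}{\mathbf e}
\newcommand{\LWE}{\mathrm{LWE}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\relu}{relu}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dec}{dec}
\DeclareMathOperator{\rnd}{rnd}

\title{The Polynomial-Time Denoising Rate of Deep Generative Priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A generative network that maps a $k$-dimensional code to an $n$-dimensional image can serve as a prior for denoising. For ReLU networks with Gaussian weights, gradient methods are known to leave only a fraction of about $k/n$ of the noise energy. Generators used in practice have learned weights, and it has been open what an efficient algorithm can guarantee when the weights are not random. We answer this question up to logarithmic factors. Let $r$ be the width of the layer that feeds the output layer. We give a polynomial-time algorithm that, for any weights and any depth, leaves a fraction $\sqrt{r/n}$ of the noise energy. Assuming the subexponential hardness of Learning with Errors, we show that no polynomial-time algorithm does better, for every architecture whose widths are at least polylogarithmic. Thus a single ReLU layer already separates the computational rate from the statistical one, and for deep networks the dimension of the code does not enter the computational rate at all. We also show that an exact Lipschitz autoencoder does not make efficient denoising possible, and that for $r\gg n^{1/3}$, stable and efficient compressed sensing takes about $\sqrt{rn}$ Gaussian measurements.
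\end{abstract}

\section{Introduction}

This paper is about estimating an image $y_*\in\R^n$ from the observation
\[
y=y_*+\eta,\qquad \eta\sim\N\bigl(0,\tfrac{\sigma^2}{n}I\bigr),
\]
when $y_*=G(x_*)$ is an output of a known ReLU network $G\colon\R^k\to\R^n$. The noise has energy about $\sigma^2$. The question is what fraction of this energy an efficient algorithm must leave in its estimate.

Heckel, Huang, Hand and Voroninski~\cite{HHHV} asked how this fraction depends on the parameters of the network. For expansive networks with Gaussian weights, they proved that a gradient method attains the fraction $k/n$, up to factors depending on the depth and on $\log n$. They observed the same behavior for a decoder trained on handwritten digits. Later work relaxed the expansivity condition but kept the Gaussian weights~\cite{DRZ,JLPY,Coc}.

A generator is a useful prior, however, because its weights are fitted to data. For general weights, least squares over the range of $G$ still attains the rate $k/n$, but it is NP-hard to compute~\cite{LJDD}. This does not settle the denoising problem, since the noise is random and a denoiser does not have to find a code. To our knowledge, no efficient algorithm was known to remove most of the noise for arbitrary weights and noise levels, and the best possible rate was unknown even for one layer.

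\paragraph{Contributions:}
We determine the denoising rate that can be guaranteed in polynomial time, as a function of the architecture. Let $r$ be the width of the last hidden layer, with $r=k$ for a one-layer network.

We first consider autoencoders. We show that an encoder that inverts $G$ exactly, with both networks Lipschitz, does not allow any efficient algorithm to reduce the noise by more than a constant factor.

Our main result has two parts. We give a polynomial-time algorithm that, for every choice of weights, returns an estimate with
\[
\E\|\hat y-y_*\|^2\lesssim\sigma^2\sqrt{\frac rn},
\]
where $\lesssim$ hides factors logarithmic in $n$ and in the dynamic range. We then prove that this rate is optimal, up to a polylogarithmic factor, among all polynomial-time algorithms. The lower bound assumes the subexponential hardness of Learning with Errors (LWE), which follows from a corresponding worst-case assumption on lattice problems. It holds for every depth and all widths that are at least polylogarithmic. A version of it holds when the code is drawn from a Gaussian distribution.

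Finally, we carry both bounds over to compressed sensing. There, the number of measurements needed by efficient algorithms is about $\sqrt{rn}$, whereas about $k$ suffice without a limit on computation~\cite{BJPD}.

\paragraph{Related work:}
The guarantees for random generators build on the landscape analysis in~\cite{HV}. For non-random weights, the algorithms in~\cite{LJDD,ASE,LEC} need conditions such as well-conditioned layers or a smooth, nearly isometric generator. Known hardness results for ReLU generators concern the search for a code that fits a worst-case observation~\cite{LJDD,KH}. The paper~\cite{MV} studies distributions that are easy to sample but conjecturally hard to denoise, and~\cite{ZWJ} proves a gap between efficient and optimal prediction in sparse regression. Quadratic gaps like ours were shown for statistical query algorithms in learning noisy halfspaces~\cite{DDKWZ} and in regression with oblivious contamination~\cite{DGKLP}. We credit the sources of individual techniques where they are used.

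\section{Background on generative priors and on lattice assumptions}

A generator with architecture $(n_0,\dots,n_d)$, where $n_0=k$ and $n_d=n\geq2$, is a map $G(x)=h_d$ with
\[
h_0=x,\qquad h_i=\relu(W_ih_{i-1}+\beta_i),\qquad W_i\in\R^{n_i\times n_{i-1}}.
\]
We write $u(x)=W_dh_{d-1}+\beta_d$ for the input to the last nonlinearity, and we set
\[
u_*=u(x_*),\qquad r=\min(n_{d-1},n).
\]
The vector $u_*$ lies in the known subspace $V\subset\R^n$ spanned by $\beta_d$ and the columns of $W_d$, and $\dim V\leq r+1$. Throughout, $K,K_1,\dots$ are numerical constants, and $K$ may change from line to line. Running times count arithmetic operations.

Two standard estimators serve as benchmarks. The range of $G$ is covered by $\prod_{i=1}^d(n_i+1)^k$ affine subspaces of dimension at most $k$ (see~\cite{BJPD,HHHV} for this count). By a union bound, least squares therefore has error $O(\sigma^2\frac kn\sum_i\log(n_i+1))$ for any weights. An efficient alternative, given a bound $R\geq\|u_*\|$, is to minimize the convex surrogate $\frac12\|\relu(u)\|^2-\ip yu$ over $u\in V$ with $\|u\|\leq R$, as in~\cite{KKKS}. The optimality condition gives
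\begin{equation}\label{eq:surrogate}
\E\|\relu(\hat u)-y_*\|^2\leq\E\ip\eta{\hat u-u_*}\leq 2R\sigma\sqrt{(r+1)/n}.
\end{equation}
This bound scales with $R\sigma$ instead of $\sigma^2$. For small noise it is worse than the error of the estimate $\hat y=y$.

Our lower bounds start from the following problem~\cite{Reg}. Fix a dimension $\kappa$, a noise rate $\delta\leq1/8$, a modulus $q\geq\max(5\kappa,1/\delta)$, and a known symmetric distribution $\chi$ on the integers in $[-\delta q,\delta q]$. An \emph{LWE sample} with secret $s\in\{\pm1\}^\kappa$ is a pair
\[
(v,b),\qquad v\text{ uniform in }\Z_q^\kappa,\qquad b=\ip vs+\xi \bmod q,\qquad \xi\sim\chi .
\]
The problem $\LWE(\kappa,\delta)$ is to distinguish independent LWE samples with a common, uniformly random secret from uniform samples on $\Z_q^\kappa\times\Z_q$. The \emph{advantage} of a test is the difference between its acceptance probabilities in the two cases.

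\begin{assumption}
\emph{Polynomial hardness:} for every constant $c>0$ there are $q=\mathrm{poly}(\kappa)$ and $\chi$ such that all tests of polynomial size have advantage $o(1)$ for $\LWE(\kappa,\kappa^{-c})$.
\emph{Subexponential hardness:} there are $c_0\in(0,1)$, $q=\mathrm{poly}(\kappa)$ and $\chi$ such that all tests of size $\exp(\kappa^{c_0})$ have advantage $o(1)$ for $\LWE(\kappa,1/8)$.
\end{assumption}

With $\chi$ a truncated discrete Gaussian, each assumption follows from the corresponding quantum hardness of approximating short vectors in worst-case lattices within polynomial factors~\cite{Reg,BLPRS,Mic}.

We say that an algorithm \emph{breaks} $\LWE(\kappa,\delta)$ if, for all $q$ and $\chi$ as above, one call to it yields a test with advantage at least $0.4$. The additional work must be polynomial in $q$ and in the size of the network. All such statements are for $\kappa$ larger than a numerical constant, and $o(1)$ refers to $\kappa\to\infty$.

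\section{Denoising with an exact autoencoder}

It is tempting to attribute denoising to the bottleneck of an autoencoder. Proposition~1 of~\cite{HHHV} supports this view: an autoencoder with a one-layer encoder and bounded gain passes only a fraction of about $k/n$ of pure noise. That statement does not cover a noisy image, because the network is not linear. The following result shows that, for general weights, the bottleneck is not enough.

Call $(E,G)$ an \emph{exact autoencoder} if $E(G(x))=x$ for all $x\in\R^k$, the encoder $E\colon\R^n\to\R^k$ is $3\sqrt k$-Lipschitz, and $G$ is $31k^2$-Lipschitz. In this section only, $E$ and $G$ have linear output layers. They have one and two hidden ReLU layers, respectively, of width $O(kn)$.

\begin{proposition}\label{prop:auto}
Let $k\geq2\log n$, $n\geq k^3$ and $\sigma>0$. Suppose that for every exact autoencoder and every $x_*$, an algorithm that is given $E$, $G$ and $y$ achieves
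\[
\|\hat y-y_*\|^2\leq\sigma^2/20
\]
with probability at least $0.9$. Then the algorithm breaks $\LWE(k,1/8)$.
\end{proposition}

Under subexponential hardness, $k$ and both Lipschitz constants can be polylogarithmic in $n$. Least squares then has error $\sigma^2\,\mathrm{polylog}(n)/n$, while efficient algorithms have error of order $\sigma^2$. The proof is in Appendix~\ref{app:auto}. The generator used there has hidden layers that are wider than its output. We show next that this is necessary: if the last hidden layer is much narrower than the output, most of the noise can always be removed.

\section{Denoising via reweighting the output layer}\label{sec:alg}

Assume that we know a bound $R\geq\|u_*\|$. A crude bound suffices, since only $\log R$ matters. In this section we divide $y$ and $R$ by $\sigma/\sqrt n$, so that the noise entries have unit variance. The estimate is scaled back at the end.

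The weakness of the bound~\eqref{eq:surrogate} comes from inactive neurons. An entry of $\hat u-u_*$ can be huge at such a neuron without affecting the image, and it still picks up noise. We would like to measure every entry of $u$ in units of its own uncertainty. These units are unknown and depend on the data.

Our algorithm learns them in one pass over the pixels. It maintains a log-concave distribution $\pi_j$ on $V$. Before reading $y_j$, it computes the mean $\mu_j$ and the standard deviation $\varsigma_j$ of the entry $u_j$ under $\pi_j$. Approximations $\bar u_j,\tau_j$ with
\begin{equation}\label{eq:approx}
|\bar u_j-\mu_j|\leq\varsigma_j/20,\qquad \varsigma_j+1/n\leq\tau_j\leq2\varsigma_j+1/n
\end{equation}
suffice. It predicts the pixel as $\relu(\bar u_j)$, and then updates $\pi_j$ with the convex loss
\begin{equation}\label{eq:loss}
\ell_j(u)=\frac1{\tau_j}\int_0^{u_j}\sign(\relu(t)-y_j)\,dt .
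\end{equation}
Up to an additive constant, this loss is $|u_j-y_j|/\tau_j$ if $y_j>0$, and $u_j/\tau_j$ if $y_j<0$.

\begin{algorithm}[h]
\caption{Self-normalized exponential weights}\label{alg}
\begin{algorithmic}[1]
\REQUIRE Subspace $V$, bound $R$, observation $y$ with unit noise variance
\STATE $\Lambda\gets\log(n^{3/2}(R+1))$, \quad $\alpha\gets\min\{1/2,\sqrt{(r+1)\Lambda/n}\}$, \quad $\theta\gets\sqrt{2\log n}$
\STATE $\pi_1\gets$ the uniform distribution on $\{u\in V:\|u\|\leq R+1\}$
\FOR{$j=1,\dots,n$}
\STATE Use samples from $\pi_j$ to compute $\bar u_j,\tau_j$ that satisfy~\eqref{eq:approx}
\STATE $\hat y_j\gets$ the point of $[y_j-\theta,y_j+\theta]$ nearest to $\relu(\bar u_j)$
\STATE $\pi_{j+1}(du)\propto e^{-\alpha\ell_j(u)}\pi_j(du)$
\ENDFOR
\end{algorithmic}
\end{algorithm}

Exponential weights over log-concave distributions are a standard tool in online learning~\cite{KV,BE}. Dividing a convex loss by a margin has been used for learning halfspaces~\cite{CKMY,DZ}. Here the divisor is the standard deviation under the current distribution. As Section~\ref{sec:sketch} explains, this choice controls the regret and the denoising error at the same time.

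\section{Main results}

Our first theorem makes no assumption on the weights, the biases, the depth or the code.

\begin{theorem}\label{thm:upper}
For every generator $G$, every $\sigma>0$, and every $x_*$ with $\|u_*\|\leq R$, the output of Algorithm~\ref{alg} obeys
\[
\E\|\hat y-y_*\|^2\leq K\sigma^2\sqrt{\frac rn}\,\log n\,\sqrt{\log\Bigl(n+\frac{nR}\sigma\Bigr)} .
\]
The running time is polynomial in the size of $W_d$ and in $\log(2+R/\sigma)$.
\end{theorem}

The proof of the error bound uses only that $\relu$ is nondecreasing and $1$-Lipschitz. It therefore also covers sigmoid and $\tanh$ output layers, preceded by any network.

Algorithm~\ref{alg} ignores all layers but the last, and its rate is only the square root of the statistical rate for that layer. Our second theorem shows that neither loss can be avoided.

\begin{theorem}\label{thm:lower}
Let $\kappa\geq2\log n$ and $\sigma>0$. Fix an architecture of any depth $d\geq1$ with $n_0,\dots,n_d\geq\kappa^8$. Consider an algorithm that is given $G$ and $y$, and the guarantee that
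\begin{equation}\label{eq:toogood}
\|\hat y-y_*\|^2\leq\frac{\sigma^2}{\kappa^8}\sqrt{\frac rn}\qquad\text{with probability at least }0.9 .
\end{equation}
\begin{enumerate}
\item[A.] If~\eqref{eq:toogood} holds for every generator with this architecture and no biases, and every $x_*$ with $\|u_*\|\leq n^4\sigma$, then the algorithm breaks $\LWE(\kappa,1/8)$.
\item[B.] Let $d\geq4$ and $n_{d-2}\geq r/\kappa$. If~\eqref{eq:toogood} holds for $x_*\sim\N(0,I_k)$ and every generator with this architecture and $\sup_x\|u(x)\|\leq n^4\sigma$, then the algorithm breaks $\LWE(\kappa,\delta)$ for all $\delta\leq n^{-2}$.
\end{enumerate}
\end{theorem}

To compare the two theorems, consider networks of size polynomial in $n$ and take $R=n^4\sigma$. Under subexponential hardness, choose $\kappa=\lceil(\log n)^{2/c_0}\rceil$ in part A. For every architecture whose widths exceed a fixed power of $\log n$, the best worst-case mean squared error of a polynomial-time algorithm then lies between
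\[
\sigma^2\sqrt{r/n}\,\big/\,\mathrm{polylog}(n)\qquad\text{and}\qquad K\sigma^2\sqrt{r/n}\,\log^{3/2}n .
\]
Under polynomial hardness, choose $\kappa=\lceil n^{\epsilon/9}\rceil$ for any fixed $\epsilon>0$. Both parts then exclude the error $n^{-\epsilon}\sigma^2\sqrt{r/n}$ when the widths are at least $n^\epsilon$.

For one layer, the rate is $\sqrt{k/n}$ in polynomial time and $k/n$ in unlimited time. For two or more layers, shrinking the code does not improve the polynomial-time rate. Part A includes expansive networks without biases, so the rate $k/n$ in~\cite{HHHV} comes from the distribution of the weights and cannot be derived from the architecture. Part B shows that the difficulty arises for typical images of the generator. It also applies to any denoising network that is trained in polynomial time on outputs of $G$, since training can be made part of the algorithm.

These are statements about worst-case weights. They do not say that a given trained generator is hard to denoise with. They say that a proof of a better rate must use a property of its weights. We have not optimized the logarithmic factors or the degree of the running time.

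\subsection{Sketch of proof of Theorems~\ref{thm:upper} and~\ref{thm:lower}}\label{sec:sketch}

Under $\pi_j$, the loss $\ell_j$ has fluctuations of order one, whatever the scale of $u_j$. The regret of exponential weights against $u_*$ is therefore about $\sqrt{rn}$. Now suppose that the prediction for pixel $j$ is too large by $\Delta$. By log-concavity, a constant fraction of $\pi_j$ lies above $\bar u_j$ by a distance of order $\varsigma_j$. Along that whole stretch, the expected loss has slope at least of order $\min(\Delta,1)/\tau_j$. The two scales cancel, so the error adds order $\min(\Delta,1)$ to the expected regret. Hence the clipped errors sum to about $\sqrt{rn}$.

For the lower bound, let $a_1,\dots,a_M$ be random integer vectors and let $s\in\{\pm1\}^\kappa$. The pattern
\[
\zeta_j=1\{\ip{a_j}s=0\}=\relu(1-\ip{a_j}s^2)
\]
is the output of one ReLU layer with the $\kappa^2$ inputs $ss^t$. We scale the $a_j$ so that slightly fewer than $\sqrt M$ entries are nonzero. The key step is to write the pattern as an average over frequencies,
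\[
\zeta_j=\int_0^1\cos(2\pi\omega\ip{a_j}s)\,d\omega,
\]
and to draw a fresh frequency for every pixel. For most frequencies, one LWE sample yields $a_j$ together with a noisy version of this cosine. The remaining frequencies have measure $o(M^{-1/2})$, so omitting them cannot be detected from $M$ noisy pixels. Thus the noisy pattern looks like pure noise to efficient algorithms.

We place about $r$ such patterns side by side, each of length about $n/r$. Their total energy is about $r\sqrt{n/r}=\sqrt{rn}$ times the noise variance of a pixel. In a deep network, the last hidden layer obtains the inputs of all patterns by decrypting its own weights, with the short code as the key.

\section{Applications to Compressed Sensing}

Suppose now that we observe $m\leq n$ measurements
\[
z=Ay_*+\eta,\qquad A_{ij}\sim\N(0,1/m)\text{ i.i.d.},\qquad \eta\sim\N\bigl(0,\tfrac{\sigma^2}mI\bigr).
\]
For Gaussian weights, efficient algorithms have error about $\sigma^2k/m$~\cite{HHHV,Coc}. For arbitrary weights, $\sqrt{rn}$ takes the place of $k$.

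\begin{theorem}\label{thm:cs}
Fix an architecture, and consider all generators and codes with $\|u_*\|\leq n^4\sigma$.
\begin{enumerate}
\item[A.] If $m\geq K\sqrt{rn}\log^6n$, then a polynomial-time algorithm achieves $\|\hat y-y_*\|^2\leq K\sigma^2\frac{\sqrt{rn}}m\log^4n$ with probability at least $0.9$.
\item[B.] Let $\kappa$ and the architecture be as in Theorem~\ref{thm:lower}, and let $m\geq\kappa^2n/r$. An algorithm that, on every such instance, achieves $\|\hat y-y_*\|^2\leq\kappa^{-8}\sigma^2\frac{\sqrt{rn}}m$ with probability at least $0.9$ breaks $\LWE(\kappa,1/8)$.
\end{enumerate}
\end{theorem}

Call recovery \emph{stable} if its squared error is $O(\sigma^2)$. Least squares is stable with $O(k\sum_i\log n_i)$ measurements~\cite{BJPD}. By part A, stable recovery in polynomial time is possible with $\sqrt{rn}\,\mathrm{polylog}(n)$ measurements. If $r\geq\kappa^8n^{1/3}$, then part B applies to $m=\lceil\sqrt{rn}/\kappa^9\rceil$ and excludes the error $\kappa\sigma^2/2$. The same follows for smaller $m$, because measurements can be discarded. Under subexponential hardness, this determines the number of Gaussian measurements for efficient stable recovery up to logarithmic factors. For $r$ below $n^{1/3}$, our bounds do not determine this number.

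\appendix

\section{Proof of Proposition~\ref{prop:auto}}\label{app:auto}

The proof combines three known devices: decryption by a shallow network~\cite{KS}, encryption of messages that depend on the key~\cite{ACPS}, and the simulation of noise by erasures~\cite{DDF}.

\paragraph{Decryption with one layer.}
Let $\bar q=\lfloor q/4\rfloor$. A \emph{ciphertext} of a bit $c\in\{0,1\}$ under the key $s\in\{\pm1\}^\kappa$ is an LWE sample with $2\bar qc$ added to its last entry. We represent its entries in $\{0,\dots,q-1\}$. Define $\dec(t)$ to be $0$ if $\operatorname{dist}(t,q\Z)\leq q/5$, to be $1$ if $\operatorname{dist}(t,q\Z)\geq3q/10$, and to be linear in between. Since $|\xi|\leq q/8$ and $q\geq20$, every ciphertext $(v,b)$ of $c$ satisfies
\begin{equation}\label{eq:dec}
\dec(b-\ip vs)=c .
\end{equation}
The argument lies in $[-\kappa q,(\kappa+1)q]$, and we redefine $\dec$ to be zero outside this interval. Then $\dec$ is $10/q$-Lipschitz and is a linear combination of $8\kappa+4$ shifted ReLUs.

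\paragraph{The autoencoder.}
Let $\kappa=k$ and $B=\lfloor(n-k)/k^2\rfloor$. We may assume that $\sigma^2=n/B$, since rescaling codes and images by a common factor preserves the Lipschitz constants. For each $g\in[B]$ and $i\in[k]$, draw a \emph{group} of bits $c_{gi1},\dots,c_{gik}$ uniformly subject to $(-1)^{\sum_lc_{gil}}=s_i$. Let $(v_{gil},b_{gil})$ be independent ciphertexts of these bits under $s$. Let $\mathrm{par}$ interpolate $j\mapsto(-1)^j$ linearly on $[0,k]$ and be constant on either side. Define
\[
F(x)_{gil}=\dec(b_{gil}-\ip{v_{gil}}x),\qquad P(w)_i=\frac1B\sum_g\mathrm{par}\Bigl(\sum_lw_{gil}\Bigr),
\]
\[
G(x)=\bigl(x-P(F(x)),\ B^{-1/2}F(x)\bigr),\qquad E(x',w)=x'+P(\sqrt B\,w).
\]
We pad $G$ with zeros to length $n$, and $E$ ignores the padding. By construction $E(G(x))=x$. Each entry of $F$ is $10\sqrt k$-Lipschitz, so $B^{-1/2}F$ is $10k^{3/2}$-Lipschitz. By Cauchy--Schwarz, $w\mapsto P(\sqrt Bw)$ is $2\sqrt k$-Lipschitz. Hence $(E,G)$ is an exact autoencoder. For $x_*=s$, equation~\eqref{eq:dec} gives $y_*=(0,B^{-1/2}c)$. Thus $\sqrt B\,y$ consists of the bits $c_{gil}$ and zeros, plus standard Gaussian noise.

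\paragraph{The test.}
The total variation distance between $\N(0,1)$ and $\N(1,1)$ is less than $1/2$. We can therefore write $\N(c,1)=\frac12Q+\frac12Q_c$ for $c\in\{0,1\}$, where $Q$ is proportional to the minimum of the two densities.

Mark each bit as \emph{erased} independently with probability $1/2$. With probability at least $1-n2^{-k}=1-o(1)$, every group has an erased bit; call the first one \emph{special}. Draw all other bits uniformly, and encrypt them using the given samples. The special bit of group $(g,i)$ must equal $(1-\varepsilon s_i)/2$, where $\varepsilon=\pm1$ is the known parity of the other bits of the group. To encrypt it, take a fresh sample $(v,b)$, add $\varepsilon\bar q$ to $v_i$, and add $\bar q$ to $b$. For an LWE sample, the new pair has uniform $v$ and $b-\ip vs=\xi+\bar q(1-\varepsilon s_i)$ modulo $q$, as required. Draw the entries of $\sqrt B\,y$ from $Q$ at erased bits, from $Q_c$ at the other bits $c$, and from $\N(0,1)$ elsewhere. None of this requires knowing $s$.

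Run the algorithm, and round the entries of $\sqrt B\,\hat y$ to $\{0,1\}$. Let $J$ be the set of erased bits that are not special. Accept if at most $n/5$ bits in $J$ are predicted wrongly.

For LWE samples, the instance has the distribution above up to total variation $o(1)$. With probability at least $0.9-o(1)$, the number of wrong bits is at most $4B\|\hat y-y_*\|^2\leq n/5$. For uniform samples, all ciphertexts are uniform. Given the erasures, the bits in $J$ are then uniform and independent of the input of the algorithm. With probability $1-o(1)$ we have $|J|=(1/2-o(1))n$, and $(1/4-o(1))n$ of these bits are wrong. The advantage is at least $0.9-o(1)$. \qed

\section{Proof of Theorem~\ref{thm:upper}}

We use the scaling of Section~\ref{sec:alg}, so that $\eta\sim\N(0,I)$.

\subsection{Preliminaries}

The losses~\eqref{eq:loss} are convex, so $\pi_j$ and its marginals are log-concave. We use two published facts. First, a real log-concave random variable $X$ with mean $\mu$ and standard deviation $\varsigma>0$ has density at most $1/\varsigma$ and satisfies~\cite[Sec.~5]{LV07}
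\begin{equation}\label{eq:lc}
\mathbb P[X\geq\mu]\geq1/e,\qquad \mathbb P[|X-\mu|>t\varsigma]\leq e^{1-t}.
\end{equation}
Second, let $f$ be convex and $L$-Lipschitz on a ball of radius $\rho$ in $\R^D$. The density proportional to $e^{-f}$ on this ball can be sampled within total variation $\epsilon$ using a number of operations and evaluations of $f$ that is polynomial in $D$, $\log(2+L\rho)$ and $1/\epsilon$~\cite{LV06,LV07}.

In the next two lemmas, $\bar u_j$ and $\tau_j$ satisfy~\eqref{eq:approx} and depend only on $y_1,\dots,y_{j-1}$ and on independent randomness. Define
\[
\Gamma_j=\int\ell_j\,d\pi_j-\ell_j(u_*),\qquad \Delta_j=\relu(\bar u_j)-y_{*,j}.
\]

\begin{lemma}\label{lem:regret}
For every $y$, we have $\sum_j\Gamma_j\leq K\alpha n+1+(r+1)\Lambda/\alpha$.
\end{lemma}

\begin{lemma}\label{lem:gain}
For every $j$, we have $\E\min(|\Delta_j|,1)\leq240\,\E\Gamma_j+1/n$.
\end{lemma}

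\subsection{Proof of the theorem}

Suppose first that~\eqref{eq:approx} always holds. If $\alpha<1/2$, the two lemmas give
\begin{equation}\label{eq:l1}
\sum_j\E\min(|\Delta_j|,1)\leq K\sqrt{rn\Lambda}.
\end{equation}
If $\alpha=1/2$, then $n\leq4(r+1)\Lambda$, and~\eqref{eq:l1} holds because its left side is at most $n$.

The error $\hat y_j-y_{*,j}$ is the point of $[\eta_j-\theta,\eta_j+\theta]$ nearest to $\Delta_j$. If $|\eta_j|\leq\theta$, this interval contains zero, so the error is at most $\min(|\Delta_j|,2\theta)$ in absolute value. Otherwise it is at most $2|\eta_j|$. Hence
\[
\E(\hat y_j-y_{*,j})^2\leq4\theta^2\,\E\min(|\Delta_j|,1)+4\,\E\bigl[\eta_j^21\{|\eta_j|>\theta\}\bigr].
\]
The last term is at most $K\theta/n$. Summing over $j$ gives $\E\|\hat y-y_*\|^2\leq K\log n\sqrt{rn\Lambda}$. Returning to the original scale multiplies this by $\sigma^2/n$, and in that scale $\Lambda\leq2\log(n+nR/\sigma)$. This is the claimed bound.

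It remains to compute $\bar u_j$ and $\tau_j$. We always take $\tau_j\geq1/n$, so the log-density of $\pi_j$ is $n^2$-Lipschitz on its support, and $\pi_j$ can be sampled within total variation $n^{-K}$ in the stated time. By~\eqref{eq:lc}, the fourth central moment of $u_j$ is at most $K\varsigma_j^4$. Median-of-means estimates of the mean and variance from $O(\log n)$ samples therefore give~\eqref{eq:approx} for all $j$, except with probability $n^{-2}$ conditionally on $y$.

Compare the algorithm with an ideal run that replaces any pair violating~\eqref{eq:approx} by $(\mu_j,\varsigma_j+1/n)$. The bound above applies to the ideal run, and the two runs differ with conditional probability at most $n^{-2}$. Since $|\hat y_j-y_{*,j}|\leq\theta+|\eta_j|$ always holds, the difference adds only $O(n^{-1}\log n)$ to the scaled error. \qed

\subsection{Proof of Lemma~\ref{lem:regret}}

Let $u\sim\pi_j$ and $X=\ell_j(u)-\int\ell_j\,d\pi_j$. If $\varsigma_j=0$, then $X=0$. Otherwise, since $\ell_j$ is a $1/\tau_j$-Lipschitz function of $u_j$ and $\tau_j\geq\varsigma_j$, we have $|X|\leq1+|u_j-\mu_j|/\varsigma_j$. By~\eqref{eq:lc} and $\alpha\leq1/2$,
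\[
\E_{\pi_j}e^{-\alpha X}\leq1+\alpha^2\,\E_{\pi_j}\bigl[X^2e^{|X|/2}\bigr]\leq e^{K\alpha^2}.
\]
The normalizing constants of the distributions $\pi_j$ telescope, so
\[
\int e^{-\alpha\sum_j\ell_j}d\pi_1=\prod_j\int e^{-\alpha\ell_j}d\pi_j\leq\exp\Bigl(-\alpha\sum_j\int\ell_j\,d\pi_j+K\alpha^2n\Bigr).
\]
On the other hand, the ball in $V$ of radius $n^{-3/2}$ around $u_*$ has $\pi_1$-measure at least $e^{-(r+1)\Lambda}$. On this ball, $\sum_j|\ell_j(u)-\ell_j(u_*)|\leq n\|u-u_*\|_1\leq1$. The left side is therefore at least $\exp(-(r+1)\Lambda-\alpha\sum_j\ell_j(u_*)-\alpha)$. Taking logarithms proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:gain}}

Condition on $\pi_j,\bar u_j,\tau_j$, which are independent of $\eta_j$. Let $\psi(t)=\E\sign(t-\eta_j)$. This function is odd and increasing, and $\psi(t)\geq\frac23\min(t,1)$ for $t\geq0$. For fixed $u$,
\begin{equation}\label{eq:excess}
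\E_{\eta_j}[\ell_j(u)-\ell_j(u_*)]=\frac1{\tau_j}\int_{u_{*,j}}^{u_j}\psi(\relu(t)-y_{*,j})\,dt\geq0,
\end{equation}
where the inequality holds because $\relu$ is nondecreasing. We claim that
\begin{equation}\label{eq:gain}
\E_{\eta_j}\Gamma_j\geq\bigl(\min(|\Delta_j|,1)-1/n\bigr)/240 .
\end{equation}
For $|\Delta_j|\leq1/n$ this follows from~\eqref{eq:excess}. Suppose that $\Delta_j>1/n$; the case $\Delta_j<-1/n$ is symmetric. For all $t\geq\bar u_j-1/n$ we have $\relu(t)-y_{*,j}\geq\Delta_j-1/n>0$. In particular, $u_{*,j}<\bar u_j-1/n$. By~\eqref{eq:approx}, \eqref{eq:lc} and the density bound,
\[
\pi_j\{u_j\geq\bar u_j+\varsigma_j/20\}\geq\pi_j\{u_j\geq\mu_j+\varsigma_j/10\}\geq1/e-1/10\geq1/4 .
\]
For such $u$, the range of integration in~\eqref{eq:excess} contains $[\bar u_j-1/n,\bar u_j+\varsigma_j/20]$, which has length at least $\tau_j/40$. The integrand is nonnegative on the whole range and at least $\psi(\Delta_j-1/n)$ on this interval. Averaging~\eqref{eq:excess} over $\pi_j$ gives $\E_{\eta_j}\Gamma_j\geq\psi(\Delta_j-1/n)/160$, which implies~\eqref{eq:gain}. Taking expectations proves the lemma. \qed

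\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

By rescaling the output layer we may assume that $\sigma^2=n$, so that $\eta\sim\N(0,I)$. When the algorithm is called on an input outside its guarantee, we stop it at its time bound.

\subsection{Preliminaries}

Set
\[
B=\lfloor r/\kappa^8\rfloor,\qquad M=\lfloor n/B\rfloor,\qquad N=M\kappa^4,\qquad \lambda=\frac1{8\sqrt\kappa}.
\]
Then $\kappa^8\leq M\leq e^{\kappa/2}$. Let $\mu$ be the law of $\mathrm{Bin}(2N,1/2)-N$. For $s\in\{\pm1\}^\kappa$, let $\mathcal P_s$ be the law of $M$ independent triples $(a_j,y_j,y_j')$, where
\[
a_j\sim\mu^{\otimes\kappa},\qquad \zeta_j=1\{\ip{a_j}s=0\},\qquad y_j,y_j'\sim\N(\lambda\zeta_j,1)\text{ independently given }a_j .
\]
Let $\mathcal P_0$ be the same law with every $\zeta_j$ replaced by zero. The following lemma, proved in Section~\ref{sec:simulation}, is the core of the reduction.

\begin{lemma}\label{lem:sim}
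There is a randomized map, computable in time polynomial in $M$ and $q$, with the following property. Applied to $M$ LWE samples with any fixed secret $s$, its output is within total variation $o(1)$ of $\mathcal P_s$. Applied to $M$ uniform samples, its output is within total variation $o(1)$ of $\mathcal P_0$.
\end{lemma}

For every $s$, the probability that $\zeta_j=1$ is $p=\binom{2N\kappa}{N\kappa}4^{-N\kappa}$, which lies between $\frac12(N\kappa)^{-1/2}$ and $(N\kappa)^{-1/2}$. The expected energy $\mathcal E=\lambda^2Mp$ of the pattern $\lambda\zeta$ is thus of order $\sqrt M\kappa^{-7/2}$. Using $M\asymp n/B$ and $B\asymp r/\kappa^8$, we obtain
\begin{equation}\label{eq:energy}
\mathcal E\geq\frac{\sqrt\kappa}{128},\qquad \frac{\sqrt{rn}}{\kappa^8}\leq\frac{K}{\sqrt\kappa}B\mathcal E,\qquad \mathcal E^2\leq K\frac{\kappa n}r .
\end{equation}
By Chebyshev's inequality, $\mathcal E/2\leq\|\lambda\zeta\|^2\leq2\mathcal E$ with probability $1-o(1)$.

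\paragraph{The output layer.}
Divide the first $BM$ pixels into $B$ blocks of length $M$. Block $g$ has a secret $s^g\in\{\pm1\}^\kappa$ and vectors $a^g_1,\dots,a^g_M$. These vectors are drawn independently from $\mu^{\otimes\kappa}$, and independently of all secrets. Suppose that the $B\kappa^2$ bits
\[
c^g_{il}=(1+s^g_is^g_l)/2,\qquad i,l\in[\kappa],
\]
are given by linear functions of $h_{d-1}$. Since $c^g_{11}=1$, so are the numbers
\[
u^g_j=\lambda\Bigl(c^g_{11}-\sum_{i,l}a^g_{ji}a^g_{jl}(2c^g_{il}-c^g_{11})\Bigr)=\lambda\bigl(1-\ip{a^g_j}{s^g}^2\bigr).
\]
This defines $W_d$. The inner products are integers, so block $g$ of $y_*$ is the pattern $\lambda\zeta^g$. Unused neurons, here and in all other layers, get zero weights. Whenever all $c^g_{il}$ lie in $[0,1]$, we have $|u^g_j|\leq\lambda(1+2\kappa^2N^2)\leq\kappa^{10}M^2\leq n^{13/4}$. Hence $\|u\|\leq n^4\leq n^4\sigma$.

\paragraph{The test.}
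Pick $g\in[B]$ uniformly, and let $y'\in\R^M$ be a second, independent noisy copy of block $g$. Run the algorithm on $(G,y)$, and accept if
\[
\ip{\hat y^g}{y'}>\tfrac12\sqrt{\mathcal E}\,\|\hat y^g\| .
\]
We apply this test in three experiments, with acceptance probabilities $p_0,p_1,p_2$.
\begin{itemize}
\item Experiment 0 is a genuine denoising instance with the output layer above.
\item In Experiment 1, the secrets $s^g$ are independent and uniform, and the hidden layers are sampled independently of them. The blocks of $y$ and the vector $y'$ are still noisy copies of the patterns.
\item Experiment 2 is Experiment 1 with $y'$ and block $g$ of $y$ replaced by pure noise.
\end{itemize}

In Experiment 2, $y'$ is independent of $(g,\hat y)$, so $p_2=o(1)$.

In Experiment 0, suppose that the error bound in~\eqref{eq:toogood} holds. By~\eqref{eq:energy}, only a fraction $O(\kappa^{-1/2})$ of the blocks have squared error above $\mathcal E/8$. Thus, with probability at least $0.9-o(1)$, we have $\|\lambda\zeta^g\|^2\geq\mathcal E/2$ and $\|\hat y^g-\lambda\zeta^g\|\leq\|\lambda\zeta^g\|/2$. The angle between $\hat y^g$ and $\zeta^g$ is then at most $\pi/6$. Conditionally on everything but the noise in $y'$, the ratio $\ip{\hat y^g}{y'}/\|\hat y^g\|$ is Gaussian with variance one and mean at least $\sqrt{3\mathcal E/8}>0.6\sqrt{\mathcal E}$. Hence $p_0\geq0.9-o(1)$.

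Now generate the vectors $a_j^g$, block $g$ of $y$, and $y'$ from given samples by Lemma~\ref{lem:sim}, and generate everything else directly. Up to total variation $o(1)$, this produces Experiment 1 from LWE samples and Experiment 2 from uniform samples. We obtain a test for LWE with signed advantage at least $p_1-p_2-o(1)$.

It remains to specify the hidden layers, and to give a second test with signed advantage at least $p_0-p_1-o(1)$. Choosing between the two tests by a fair coin then gives advantage at least $(p_0-p_2)/2-o(1)\geq0.45-o(1)$.

\subsection{Proof of Theorem~\ref{thm:lower}A}

Draw the secrets $s^g$ independently and uniformly. If $d=1$, let $x_*$ consist of the bits $c^g_{il}$, which is possible because $B\kappa^2\leq r\leq k$. Experiments 0 and 1 then coincide.

If $d\geq2$, draw a further uniform key $s\in\{\pm1\}^\kappa$ and encrypt every bit $c^g_{il}$ under $s$, as in Appendix~\ref{app:auto}. Let $x_*=(1,(1+s_1)/2,\dots,(1+s_\kappa)/2,0,\dots,0)$. This vector is nonnegative, so layers $1,\dots,d-2$ can copy its first $\kappa+1$ entries. For each ciphertext $(v,b)$, layer $d-1$ contains the $8\kappa+4$ ReLUs that make up $\dec(b-\ip vs)$. Their arguments are linear in the copied entries, so no biases are needed. This takes $B\kappa^2(8\kappa+4)\leq n_{d-1}$ neurons. By~\eqref{eq:dec}, each bit is a fixed linear function of $h_{d-1}$.

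In Experiment 1, we use the same layers with uniform pairs in place of the ciphertexts. The second test draws the secrets $s^g$ itself, encrypts their bits using the given samples, and generates $y$ and $y'$ from the patterns. It does not need to know $s$. It produces Experiment 0 from LWE samples and Experiment 1 from uniform samples. \qed

\subsection{Proof of Theorem~\ref{thm:lower}B}

Here the network derives the secrets from the code by rounding inner products, as in~\cite{BPR}. The first layer provides
\[
s_i=\relu(nx_i+1)-\relu(nx_i-1)-1\in[-1,1],\qquad i\in[\kappa],
\]
and layers $2,\dots,d-3$ copy it. For $x_*\sim\N(0,I_k)$, the vector $s$ equals the uniformly distributed vector $(\sign x_{*,i})_{i\leq\kappa}$, except with probability at most $\kappa/n=o(1)$.

Let $\rnd$ be the $q$-periodic function that equals $1$ at the integers in $[0,q/2)$, equals $-1$ at the integers in $[q/2,q)$, and is linear between consecutive integers. Draw $B\kappa$ uniform vectors $v^g_i\in\{0,\dots,q-1\}^\kappa$, and set $s^g_i=\rnd(\ip{v^g_i}s)$. The function $\rnd$ has $O(\kappa)$ breakpoints on $[-\kappa q,\kappa q]$. Layer $d-2$ therefore provides all $s^g_i$ with $O(B\kappa^2)\leq r/\kappa$ neurons. Layer $d-1$ provides $c^g_{il}=|s^g_i+s^g_l|/2$ with $2B\kappa^2\leq r$ neurons. These numbers lie in $[0,1]$ for every $x$, so $\sup_x\|u(x)\|\leq n^4\sigma$.

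Experiment 1 uses the same distribution of hidden layers. Given samples $(v^g_i,b^g_i)$, the second test builds the network from the vectors $v^g_i$ and generates the patterns from the secrets $s^g_i=\rnd(b^g_i)$. For an LWE sample, $\ip vs$ is uniform modulo $q$, so $\rnd(b)\neq\rnd(\ip vs)$ with probability at most $2\delta$. For a uniform sample, $\rnd(b)$ is independent of $v$ and within total variation $1/q\leq\delta$ of a uniform sign. There are $B\kappa\leq n$ samples, and $\delta\leq n^{-2}$. The test thus produces Experiments 0 and 1, respectively, up to total variation $o(1)$. \qed

\subsection{Proof of Lemma~\ref{lem:sim}}\label{sec:simulation}

The map treats the samples independently. Step 1 turns a sample $(v,b)$ into a vector $a$ and a random sign with mean close to $\frac121\{\ip as=0\}$. Step 2 turns the sign into Gaussian observations. The link between LWE and a cosine of one fixed frequency is known~\cite{SZB,GVV}. Step 1 averages over frequencies to obtain a function that is not periodic. Step 2 is a change of distribution of the kind used in~\cite{MW,BBH}.

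\paragraph{Step 1.}
Write $\ee(t)=\exp(2\pi\mathrm it)$ and $L=4\kappa<q$. The Fej\'er kernel
\[
\mathcal F(t)=\sum_{|l|<L}(1-|l|/L)\,\ee(lt)
\]
is nonnegative. For $\omega\in[0,1)$, define a joint law of $(a_i,v_i)\in\Z\times\Z_q$ by
\[
J_\omega(a_i,v_i)=\mu(a_i)\cdot\frac1q\,\mathcal F(v_i/q-\omega a_i).
\]
The sum $\sum_{v_i\in\Z_q}\ee(lv_i/q)$ vanishes for $0<|l|\leq L$. Hence $J_\omega$ is a probability distribution with first marginal $\mu$, and
\begin{equation}\label{eq:harmonic}
\E_{J_\omega}[\ee(s_iv_i/q)\mid a_i]=(1-1/L)\,\ee(\omega s_ia_i)\qquad\text{for }s_i=\pm1 .
\end{equation}

Call $\omega$ \emph{good} if $\operatorname{dist}(l\omega,\Z)\geq\sqrt{\kappa/N}$ for all $1\leq l<L$. The other frequencies have measure
\[
\epsilon\leq2L\sqrt{\kappa/N}=8/\sqrt{\kappa M}.
\]
We have $\E_\mu\ee(ta_i)=\cos^{2N}(\pi t)\leq\exp(-\pi^2N\operatorname{dist}(t,\Z)^2)$. For good $\omega$, expanding $\mathcal F$ therefore shows that the second marginal of $J_\omega$ is within total variation $Le^{-9\kappa}$ of uniform.

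Let $\rho=(1-1/L)^\kappa\,\E\ee(\xi/q)$. This number is known. It is real because $\chi$ is symmetric, and $\rho\geq\frac34\cos(\pi/4)>\frac12$. Given $(v,b)$, draw $\omega$ uniformly from $[0,1)$ and proceed as follows.
\begin{itemize}
\item If $\omega$ is good, draw $a_i\sim J_\omega(\,\cdot\mid v_i)$ independently for $i\in[\kappa]$. Independently draw a sign $\varepsilon$ with mean $\cos(2\pi b/q)/(2\rho)$.
\item Otherwise, draw $a\sim\mu^{\otimes\kappa}$ and an independent uniform sign $\varepsilon$.
\end{itemize}
Keep $(a,\varepsilon)$ and discard $\omega$.

For the analysis, when $\omega$ is good, replace the uniform law of each $v_i$ by the second marginal of $J_\omega$, and keep the law of $b$ given $v$. Over all samples, this costs total variation at most $M\kappa Le^{-9\kappa}=o(1)$. After the replacement, the pairs $(a_i,v_i)$ are independent with law $J_\omega$ for good $\omega$. In particular, $a$ has law $\mu^{\otimes\kappa}$ and is independent of $\omega$.

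If $b$ is uniform, then $\E\cos(2\pi b/q)=0$, so $\varepsilon$ is uniform and independent of $a$. For an LWE sample and good $\omega$, equation~\eqref{eq:harmonic} gives
\[
\E[\ee(b/q)\mid a,\omega]=\E\ee(\xi/q)\prod_i\E_{J_\omega}[\ee(s_iv_i/q)\mid a_i]=\rho\,\ee(\omega\ip as).
\]
Consequently
\[
\E[\varepsilon\mid a]=\frac12\int_{\text{good}}\cos(2\pi\omega\ip as)\,d\omega .
\]
Since $\ip as$ is an integer, the integral over all of $[0,1)$ equals $\zeta=1\{\ip as=0\}$. Thus $|\E[\varepsilon\mid a]-\zeta/2|\leq\epsilon/2$.

Given $a$, the $\chi^2$-divergence of the law of $\varepsilon$ from that of a sign with mean exactly $\zeta/2$ is at most $(\epsilon/2)^2/(3/4)=\epsilon^2/3$. The Kullback--Leibler divergence over all $M$ samples is therefore at most $M\epsilon^2/3\leq22/\kappa$. By Pinsker's inequality, at a cost of $o(1)$ in total variation we may assume that $\E[\varepsilon\mid a]=\zeta/2$ for every sample.

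\paragraph{Step 2.}
Let $\varphi$ be the standard Gaussian density, let $\lambda_0=\sqrt2\lambda$, and define
\[
f(w)=\Bigl(\frac{\varphi(w-\lambda_0)}{\varphi(w)}-1\Bigr)\,1\{|w-\lambda_0/2|\leq2\sqrt\kappa\}.
\]
The ratio equals $e^{\lambda_0(w-\lambda_0/2)}$, so $|f|\leq e^{\sqrt2/4}-1<1/2$. By symmetry about $\lambda_0/2$, we have $\int f\varphi=0$. Hence $(1+2\varepsilon f)\varphi$ is a probability density. Draw $w$ from it by rejection sampling.

If $\varepsilon$ has mean $0$, then $w\sim\N(0,1)$. If $\varepsilon$ has mean $1/2$, then $w$ has density $(1+f)\varphi$, which equals $\varphi(w-\lambda_0)$ for $|w-\lambda_0/2|\leq2\sqrt\kappa$. Its law is thus within total variation $2e^{-\kappa}$ of $\N(\lambda_0,1)$, and these errors sum to at most $2Me^{-\kappa}=o(1)$.

Finally, draw $w'\sim\N(0,1)$ and output $a$, $(w+w')/\sqrt2$ and $(w-w')/\sqrt2$. If $w\sim\N(\lambda_0\zeta,1)$, the last two entries are independent with law $\N(\lambda\zeta,1)$. This gives $\mathcal P_s$ for LWE samples and $\mathcal P_0$ for uniform samples, up to total variation $o(1)$. \qed

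\section{Proof of Theorem~\ref{thm:cs}}

Multiply $A$ and $z$ by $\sqrt m$. Then $A$ has standard Gaussian entries, and each measurement has noise variance $\sigma^2$.

\subsection{Proof of Theorem~\ref{thm:cs}A}

We use the familiar scheme of alternating a gradient step with a denoiser, with fresh measurements in each round. Let $S=K\sqrt{rn}\log^{3/2}n$. By Theorem~\ref{thm:upper}, Algorithm~\ref{alg} has mean squared error at most $S\nu^2$ whenever the noise variance per pixel is $\nu^2\geq\sigma^2/(2n)$.

Split the measurements into $T=\lceil5\log_2n\rceil$ batches $(A_t,z_t)$ of size $m'=\lfloor m/T\rfloor$. We maintain estimates $\hat y_t$ and deterministic bounds $\epsilon_t$ on the norm of $f_t=y_*-\hat y_t$, starting with $\hat y_0=0$ and $\epsilon_0=n^4\sigma$. In round $t$, draw $\gamma\sim\N(0,I_{m'})$ and set
\[
w=z_t-A_t\hat y_t+K_1T\epsilon_t\gamma,\qquad \tilde y=\hat y_t+A_t^{\top}w/m',\qquad \nu=\|w\|/m' .
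\]
Let $\hat y_{t+1}$ be the output of Algorithm~\ref{alg} on $\tilde y$, with noise variance $\nu^2$ per pixel.

Condition on the past, and suppose that $\|f_t\|\leq\epsilon_t$. The entries of $w$ are independent centered Gaussians with variance $\tau^2=\|f_t\|^2+\sigma^2+K_1^2T^2\epsilon_t^2$. Given $w$, row $i$ of $A_t$ has law $\N(w_if_t/\tau^2,\,I-f_tf_t^\top/\tau^2)$, independently over $i$. With $\vartheta=\|w\|^2/(m'\tau^2)$, it follows that $\nu^2=\vartheta\tau^2/m'$ and
\[
\tilde y\mid w\ \sim\ \N\bigl(y_*+(\vartheta-1)f_t,\ \nu^2(I-f_tf_t^\top/\tau^2)\bigr).
\]
We have $\vartheta\in[1/2,2]$ except with probability $2e^{-m'/16}$. In that case $\nu^2\geq\sigma^2/(2n)$, and the total variation distance from the law above to $\N(y_*,\nu^2I)$ is at most
\[
K\bigl(\sqrt{m'}\,|\vartheta-1|\,\|f_t\|/\tau+\|f_t\|^2/\tau^2\bigr).
\]
Since $\E(\vartheta-1)^2=2/m'$ and $\|f_t\|/\tau\leq1/(K_1T)$, this has expectation at most $1/(40T)$ for large $K_1$. By Markov's inequality, with probability at least $1-1/(10T)$,
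\[
\|f_{t+1}\|^2\leq40TS\nu^2\leq\frac{80TS\tau^2}{m'}\leq\frac{\epsilon_t^2}4+\frac{K_2T^2S\sigma^2}m=:\epsilon_{t+1}^2 .
\]
The last inequality uses $m\geq K_3T^4S$, which holds by assumption. All $T$ rounds succeed with probability at least $0.9$, and $\epsilon_T^2\leq\sigma^2/n^2+2K_2T^2S\sigma^2/m$. This is the claimed bound. \qed

\subsection{Proof of Theorem~\ref{thm:cs}B}

Rescale so that $\sigma^2=2m$, and use the networks and tests from the proof of Theorem~\ref{thm:lower}A. These networks satisfy $\|u_*\|\leq n^4\leq n^4\sigma$. Both tests know the clean patterns of all blocks other than $g$, and they hold the vector $y^g$ with unit noise variance. We replace the call to the denoiser by a call to the compressed sensing algorithm on the following input.

Draw $\gamma\sim\N(0,I_m)$. With probability $1-o(1)$ we have $\|\gamma\|\leq\sigma$; otherwise reject. Let the columns of $A$ in block $g$ be
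\[
A^g=\gamma(y^g)^\top/\sigma+(I-\gamma\gamma^\top/\sigma^2)^{1/2}\,\Xi,
\]
where $\Xi\in\R^{m\times M}$ has standard Gaussian entries. Let the other columns be standard Gaussian, and set $z=\sigma\gamma+\sum_{g'\neq g}A^{g'}\lambda\zeta^{g'}$.

Consider Experiment 0, condition on $g$, the network and the code, and put $w=\lambda\zeta^g/\sigma$. Given $\gamma$, the matrix $A^g-\gamma w^\top$ has independent standard Gaussian entries. Up to the rejection event, the rows of $(A^g,\gamma)$ are therefore independent centered Gaussian vectors, with the covariance shown on the left:
\[
\begin{pmatrix}I+ww^\top&w\\w^\top&1\end{pmatrix},\qquad\qquad
\begin{pmatrix}I&w\\w^\top&1+\|w\|^2\end{pmatrix}.
\]
In a genuine instance, $\gamma$ is $A^gw$ plus independent standard Gaussian noise, and the covariance is the one on the right. With probability $1-o(1)$ we have $\|w\|^2\leq\mathcal E/m=o(1)$. The two matrices are then close to the identity and differ by $O(\|w\|^2)$ in Frobenius norm. By~\eqref{eq:energy}, the Kullback--Leibler divergence over all $m$ rows is
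\[
O(m\|w\|^4)=O(\mathcal E^2/m)=O\bigl(\kappa n/(rm)\bigr)=O(1/\kappa).
\]
Up to total variation $o(1)$, the algorithm thus receives a genuine instance that is independent of $g$ and of the noise in $y'$. With probability at least $0.9$, its squared error on such an instance is at most $2\kappa^{-8}\sqrt{rn}$. As in Appendix~\ref{app:lower}, this gives $p_0\geq0.9-o(1)$. The bound on $p_2$ and the comparisons between the experiments are unchanged. \qed

\end{document}
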